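\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\cend}{Cend}
\DeclareMathOperator{\dif}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ot}{\otimes}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
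\newcommand{\hit}{\rightharpoonup}

\begin{document}

\title[Small Associative Pseudoalgebras]{Small Associative Pseudoalgebras and Their Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Retakh classified the simple unital associative pseudoalgebras over $U(\fg)$ whose maximal unital current subalgebra is finite and simple. He conjectured that finiteness of the unital current subalgebras is enough. We prove this conjecture, extend it to every cocommutative Hopf algebra in every characteristic, and solve the isomorphism problem.

We then remove the assumptions of unitality and simplicity. The finiteness condition makes sense for a single element. When the Hopf algebra has finitely many group-like elements, the elements of a semisimple pseudoalgebra that satisfy it form an ideal. This ideal is a direct sum of simple pseudoalgebras built from dual pairs of modules over twisted Hopf subalgebras.
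\end{abstract}

\maketitle

\section*{Introduction}

Pseudoalgebras \cite{BDK} generalize conformal algebras by allowing an arbitrary cocommutative Hopf algebra $H$ in place of $k[\partial]$. In the associative theory the role of matrices is played by $\cend_n$, which is usually not a finite (that is, finitely generated) $H$-module. A Wedderburn theorem for pseudoalgebras therefore needs some other finiteness condition. Retakh \cite{Re2} proposed one, and in this paper we determine which pseudoalgebras satisfy it.

The ground field $k$ is algebraically closed, of any characteristic. Throughout, $H$ is a cocommutative Hopf algebra, $\Gamma$ is its group of group-like elements, and all pseudoalgebras are associative.

\subsection{Pseudoalgebras}
An $H$-pseudoalgebra is a left $H$-module $R$ with an associative $H$-bilinear product $a*b\in(H\ot H)\ot_HR$. A pseudoalgebra $R'$ over a Hopf subalgebra $H'$ has the current extension $\cur_{H'}^HR'=H\ot_{H'}R'$. For $H'=k$ this is the current pseudoalgebra $\cur C$ of an ordinary algebra $C$.

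A $2$-cocycle $\sigma$ on $H'$ defines a twisted form $k_\sigma H'$ of the algebra $H'$ and a twisted form $\cend_n^\sigma$ of the $H'$-pseudoalgebra $\cend_n$ (Section~\ref{sec.ex}). For $H'=U(\fh)$ in characteristic zero, $\sigma$ may be replaced by a Lie algebra cocycle $\phi$, and one obtains the pseudoalgebras $\cend_n^\phi$ of \cite{Re2}.

\subsection{Unital algebras}
Following \cite{Re2}, we call $R$ \emph{unital} if it has a \emph{pseudoidentity} $e$ (see \S\ref{ss.pre}). A \emph{unital current subalgebra} is a subalgebra $\cur C$ where $C$ is an algebra with identity. Among those for which this identity is $e$ there is a largest one.

Let $H=U(\fg)$, with $\fg$ finite-dimensional over a field of characteristic zero, and let $R$ be simple and unital. Theorem~0.3 of \cite{Re2} says that if this largest subalgebra is finite \emph{and simple}, then $R\cong\cur_{U(\fh)}^H\cend_n^\phi$ for some $\fh\subset\fg$, $\phi$ and $n$. Simplicity of the subalgebra is not automatic \cite[\S5.3]{Re2}. In \cite[\S5.6]{Re2} it is conjectured that the conclusion holds whenever all unital current subalgebras are finite. Our first result contains this conjecture.

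\begin{theorem}\label{th.unital}
Let $R$ be a simple unital $H$-pseudoalgebra with a pseudoidentity $e$. The following are equivalent:
\begin{itemize}
\item[(i)] the maximal unital current subalgebra with identity $e$ is finite;
\item[(ii)] every unital current subalgebra of $R$ is finite;
\item[(iii)] $R\cong\cur_{H'}^H\cend_n^\sigma$ for a Hopf subalgebra $H'$, a cocycle $\sigma$ on $H'$ and $n>0$.
\end{itemize}
If $\operatorname{char}k=0$ and $H=U(\fg)$ with $\dim\fg<\infty$, the isomorphism classes of these pseudoalgebras correspond bijectively to the triples $(\fh,[\phi],n)$, where $\fh\subset\fg$ is a Lie subalgebra, $[\phi]\in H^2(\fh,k)$ and $n>0$.
\end{theorem}

\subsection{Classification without an identity}
Many simple pseudoalgebras are not unital, for example the proper nonzero left ideals of $\cend_1$ over $k[\partial]$. To include them, we attach the finiteness condition to an arbitrary element. For $a\in R$, let $\cL(a)$ and $\cR(a)$ be the smallest subspaces of $R$ such that
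\[
R*a\subset(H\ot1)\ot_H\cL(a),\qquad a*R\subset(1\ot H)\ot_H\cR(a).
\]
For $H=k$ these are $Ra$ and $aR$. Call $a$ \emph{small} if
\[
Q(a)=\cL(a)\cap\cR(a)
\]
is finite-dimensional. Condition (i) above says exactly that $e$ is small (Lemma~\ref{idem}).

A \emph{dual pair} over an algebra $B$ consists of a right module $M\ne0$, a left module $N$, and a $B$-bimodule map $\la\ ,\ \ra:N\ot M\to B$ that is nondegenerate in both arguments. A dual pair over $k_\sigma H'$ makes $M\ot N$ into an $H'$-pseudoalgebra $\cend^\sigma(M,N)$. Columns and rows of length $n$ give $\cend_n^\sigma$.

\begin{theorem}\label{th.simple}
The following are equivalent for an $H$-pseudoalgebra $R$:
\begin{itemize}
\item[(i)] $R$ is simple and contains a small element $a\neq0$ with $a\in\cL(a)$;
\item[(ii)] $R\cong\cur_{H'}^H\cend^\sigma(M,N)$ for a dual pair $(M,N)$ over some $k_\sigma H'$.
\end{itemize}
In this case all elements of $R$ are small, and $(k_\sigma H',M,N)$ is unique up to isomorphism and conjugation by $\Gamma$. If $\Gamma$ is finite, in particular if $H=U(\fg)$, the requirement $a\in\cL(a)$ can be omitted.
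\end{theorem}

For finite $\Gamma$ the simplicity of $R$ can be relaxed too.

\begin{theorem}\label{th.semi}
Let $\Gamma$ be finite and let $R$ be a semisimple $H$-pseudoalgebra. The small elements of $R$ form an ideal, which is a direct sum of pseudoalgebras from Theorem~\ref{th.simple}. If $R$ is unital and satisfies Theorem~\ref{th.unital}(i), then $R$ is a finite direct sum of pseudoalgebras from Theorem~\ref{th.unital}(iii).
\end{theorem}

Theorem~\ref{th.semi} fails for every $H$ with infinite $\Gamma$ (Example~\ref{ex.inf}). For general $H$, the requirement $a\in\cL(a)$ cannot be omitted from Theorem~\ref{th.simple} (Example~\ref{ex.and}).

\begin{remark}
The closest earlier results without an identity concern conformal algebras in characteristic zero. Building on \cite{Re1,BKL}, Kolesnikov classified the semisimple conformal algebras with a finite faithful representation \cite{Ko1} and the finitely generated simple ones of linear growth \cite{Ko2}. The simple algebras that occur are $\cur\Mat_n(k)$ and the left ideals $\cend_{n,Q}$ of Example~\ref{ex.pairs}. We assume neither a finite representation nor a bound on growth. For finite $\Gamma$, Theorem~\ref{th.semi} describes in particular every semisimple subalgebra of $\cend_n$, since all its elements are small.

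Our model is the Dieudonn\'e--Jacobson description of simple rings with minimal one-sided ideals by dual pairs \cite[Chapter~IV]{Ja}. Its graded version is in \cite{BBK}, and the relation between the socle and finite-dimensionality of $aRa$ is studied in \cite{BE}. The algebra $B$ of Section~\ref{sec.min} is an internal endomorphism algebra in the spirit of \cite{O}. Subgroups with cocycles appear in a similar way in the classification of module categories \cite{O,Ge}.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec.prelim} fixes notation and introduces left preideals, which are subspaces stable under left multiplications but not necessarily under $H$. In Section~\ref{sec.ex} we construct the pseudoalgebras of dual pairs and find the unital ones.

In Section~\ref{sec.min} we show that a minimal left preideal of a semisimple pseudoalgebra generates an ideal of this kind. No finiteness assumption is needed there. In Section~\ref{sec.small} we obtain minimal preideals from small elements and prove the three theorems.

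\section{Preliminaries on Pseudoalgebras}\label{sec.prelim}

\subsection{Hopf algebras and comodules}
We write $\De(h)=h_{(1)}\ot h_{(2)}$, denote the counit and antipode by $\eps$ and $S$, and put $X=H^*$. Cocommutativity is used freely. The Hopf algebra $H$ is pointed, and $H=\bigoplus_{g\in\Gamma}gH_1$ as a coalgebra, where $H_1$ is a Hopf subalgebra normalized by $\Gamma$ \cite[Theorem~8.1.5]{Sw}. We call $H$ \emph{connected} if $H=H_1$.

Comodules are left $H$-comodules, with coaction $v\mapsto v_{[-1]}\ot v_{[0]}$. The subcomodules are the subspaces stable under the action $x\hit v=x(v_{[-1]})v_{[0]}$ of $X$. A \emph{weight vector} is an element $v\neq0$ with coaction $g\ot v$ for some $g\in\Gamma$. The space of elements with coaction $1\ot v$ is denoted by $V^\co$. Since $H$ is pointed, \emph{every nonzero comodule contains a weight vector}. For any vector space $W$, we regard $H\ot W$ as a comodule via $\De\ot\id$.

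We also need Takeuchi's lemma \cite[Lemma~5.2.10]{Mo}: a linear map from a pointed coalgebra to an algebra is convolution invertible if it sends group-like elements to invertible ones.

\subsection{Two kinds of $x$-products}
A pseudomodule over $R$ is an $H$-module $V$ with an $H$-bilinear product $a*v\in H^{\ot2}\ot_HV$ such that $(a*b)*v=a*(b*v)$. Here, for $\alpha\in H^{\ot2}$,
\[
(\alpha\ot_Hc)*v=(\alpha\ot1)(\De\ot\id)(c*v),\qquad
a*(\alpha\ot_Hv)=(1\ot\alpha)(\id\ot\De)(a*v).
\]
An element of $H^{\ot l}\ot_HV$ can be written uniquely with $1$ in any prescribed tensor slot \cite[Section~2]{BDK}. For $l=2$,
\begin{equation}\label{eq.forms}
(f\ot h)\ot_Hv=(fS(h_{(1)})\ot1)\ot_Hh_{(2)}v=(1\ot hS(f_{(1)}))\ot_Hf_{(2)}v.
\end{equation}
If $a*v=\sum(f\ot1)\ot_Hw$, we put $a\cdot v=\sum f\ot w\in H\ot V$. The involution $\tau(f\ot w)=S(f_{(1)})\ot f_{(2)}w$ converts this into the expression with $1$ in the first slot. For $x\in X$ set
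\[
a_xv=(x\ot\id)(a\cdot v),\qquad \{a_xv\}=(x\ot\id)\tau(a\cdot v).
\]
Our $a_xv$ differs from that of \cite{BDK,Re2} by an antipode on $x$.

If $a\cdot v=\sum f\ot w$, put $a\bullet(h\ot v)=\sum f\ot h\ot w$. With $1$ in the last slot, associativity reads
\begin{equation}\label{eq.ass}
a\bullet(b\cdot v)=\sum_i(f_i\ot1\ot1)(\De\ot\id)(c_i\cdot v),
\quad\text{where } a\cdot b=\sum_if_i\ot c_i.
\end{equation}
With $1$ in the middle slot, it reads
\begin{equation}\label{eq.comm}
a_x\{b_yv\}=\{(a_xb)_yv\}.
\end{equation}

For $H$-submodules $U,V\subset R$, let $UV$ be the smallest submodule with $U*V\subset H^{\ot2}\ot_HUV$. It is generated by the elements $u_xv$, and also by the elements $\{u_xv\}$. By \eqref{eq.comm} this product of submodules is associative, and ideals are defined through it as for rings. We call $R$ \emph{simple} if $R^2\ne0$ and its only ideals are $0$ and $R$. We call it \emph{semisimple} if it has no nonzero nilpotent ideals.

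The usual ring-theoretic arguments give the following for semisimple $R$. There are no nonzero nilpotent left ideals. The left and right annihilators of an ideal $I$ are the same ideal $I^\perp$, and $I\cap I^\perp=0$. A sum of distinct minimal ideals is direct.

\subsection{Preideals and idempotents}\label{ss.pre}
\begin{definition}
A subspace of a pseudomodule is \emph{stable} if it is preserved by all operators $a_x$, $a\in R$, $x\in X$. An \emph{intertwiner} is a linear map between stable subspaces that commutes with these operators. A \emph{left preideal} is a stable subspace of $R$. It is \emph{minimal} if it is minimal among the nonzero ones.
\end{definition}

A left preideal $L$ generates the left ideal $HL$. The space $\cR(a)$ is spanned by all $\{a_xr\}$. The space $\cL(a)$ is spanned by all $r_xa$, and it is a left preideal by \eqref{eq.ass}.

An \emph{idempotent} is an element $e\neq0$ with $e*e=(1\ot1)\ot_He$. It is a \emph{pseudoidentity} if moreover $e_\eps r=r$ for all $r\in R$.

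\begin{lemma}\label{idem}
Let $e$ be an idempotent. Then
\[
Q(e)=\{z\in R\mid z*e=e*z=(1\ot1)\ot_Hz\}.
\]
This is an algebra with product $z_\eps z'$, and $HQ(e)\cong\cur Q(e)$ is the largest unital current subalgebra with identity $e$. It is finite if and only if $e$ is small.
\end{lemma}

\begin{proof}
By \eqref{eq.comm}, $\{(r_xe)_ye\}=y(1)r_xe$ and $e_x\{e_yr\}=x(1)\{e_yr\}$. This gives one inclusion, and the other is clear. For $z,z'\in Q(e)$,
\[
z_xz'=z_x\{e_\eps z'\}=\{(z_xe)_\eps z'\}=x(1)\{z_\eps z'\}.
\]
Thus $z*z'=(1\ot1)\ot_Hz''$ with $z''=z_\eps z'=\{z_\eps z'\}$, and $z''\in Q(e)$ by \eqref{eq.comm}. The map $H\ot Q(e)\to R$ is injective because $(\sum h_iz_i)\cdot e=\sum h_i\ot z_i$. Finally, if $\cur C\subset R$ and $e$ is the identity of $C$, then $C\subset Q(e)$.
\end{proof}

\subsection{Passing to the connected component}
The following construction is that of \cite[Section~5]{BDK}. Let $a*_1b$ be the projection of $a*b$ to the summand with $g=1$ in
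\[
H^{\ot2}\ot_HR=\bigoplus_{g\in\Gamma}(gH_1\ot1)\ot_HR.
\]
This summand is $H_1^{\ot2}\ot_{H_1}R$. Projecting \eqref{eq.ass} to $H_1\ot H_1\ot R$ shows that $*_1$ is associative. Denote the resulting $H_1$-pseudoalgebra by $R_1$.

\begin{lemma}\label{conn}
{\rm(i)} $R$ and $R_1$ have the same left preideals, the same intertwiners between them, and the same spaces $\cL(a)$ and $\cR(a)$. The ideals of $R$ are the $\Gamma$-stable ideals of $R_1$.

{\rm(ii)} Suppose that $R$ is semisimple and $\Gamma$ is finite, or that $R$ is simple and $a\in\cL(a)$ for some $a\neq0$. Then $R_1$ is semisimple.
\end{lemma}

\begin{proof}
By $H$-bilinearity,
\[
a*b=\sum_{g\in\Gamma}(g\ot1)\big((g^{-1}a)*_1b\big)=\sum_{g\in\Gamma}(1\ot g)\big(a*_1(g^{-1}b)\big),
\]
and both sums are finite. This proves (i).

If $a\cdot b=\sum f\ot c$, then $(ga)\cdot(gb)=\sum gfg^{-1}\ot gc$. Hence $\Gamma$ permutes the ideals of $R_1$ and respects their products. For $\Gamma$-stable ideals, the products in $R$ and in $R_1$ agree. If $\Gamma$ is finite and $I$ is a nilpotent ideal of $R_1$, then $\sum_g gI$ is therefore a nilpotent ideal of $R$. This settles the first case of (ii).

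In the second case, the sum of all nilpotent ideals of $R_1$ is an ideal of $R$. Suppose that it equals $R$. Write $a=\sum(r_i)_{x_i}a$ in $R_1$. The finitely many $r_i$ lie in one nilpotent ideal $I$, so $H_1a\subset I(H_1a)$. Iterating gives $a=0$, a contradiction.
\end{proof}

\section{Examples of Simple Pseudoalgebras}\label{sec.ex}

\subsection{Comodule division algebras}
\begin{definition}
A \emph{comodule division algebra} is an $H$-comodule algebra $B$ with $1\ne0$ in which every weight vector is invertible.
\end{definition}

In particular $B^\co$ is a division algebra. Any homomorphism from $B$ to a nonzero comodule algebra is injective, since its kernel has no weight vectors.

A \emph{Hopf module} is a comodule $V$ with a right $B$-action such that $vb$ has coaction $v_{[-1]}b_{[-1]}\ot v_{[0]}b_{[0]}$. It satisfies
\begin{equation}\label{eq.hopf}
v_{[-1]}\ot v_{[0]}b=(vb_{[0]})_{[-1]}S(b_{[-1]})\ot(vb_{[0]})_{[0]}.
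\end{equation}
Hence the subcomodule generated by a $B$-submodule is a Hopf submodule. For any right $B$-module $M$, the comodule $H\ot M$ is a Hopf module under
\begin{equation}\label{eq.P}
(h\ot m)b=hb_{[-1]}\ot mb_{[0]}.
\end{equation}

The next lemma is known for all pointed Hopf algebras; see \cite{Na}, which extends results of Radford, Takeuchi and Masuoka. We include the short proof.

\begin{lemma}\label{free}
Let $V$ be a Hopf module over a comodule division algebra $B$. Every weight vector of $V$ has zero annihilator in $B$. As a $B$-module, $V$ is free and every Hopf submodule is a direct summand.
\end{lemma}

\begin{proof}
The annihilator of a weight vector $v$ is a subcomodule of $B$ without invertible elements, so it is zero. Thus every nonzero Hopf module has a Hopf submodule $vB$ that is free of rank one. By transfinite induction, $V$ has a continuous well-ordered filtration with free quotients, so $V$ is free. Its quotients by Hopf submodules are free for the same reason, which gives the last claim.
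\end{proof}

Let $H'$ be a Hopf subalgebra of $H$. A \emph{cocycle} on $H'$ is a convolution invertible map $\sigma:H'\ot H'\to k$ for which
\[
\gamma(f)\gamma(h)=\sigma(f_{(1)},h_{(1)})\gamma(f_{(2)}h_{(2)})
\]
is an associative product with identity $\gamma(1)$ on a copy $k_\sigma H'=\gamma(H')$ of $H'$. With the coaction $\gamma(h)\mapsto h_{(1)}\ot\gamma(h_{(2)})$, this is a comodule division algebra whose coinvariants are $k$. The converse extends the standard description of graded division algebras.

\begin{lemma}\label{twist}
A comodule division algebra $B$ with $B^\co=k$ is isomorphic to some $k_\sigma H'$.
\end{lemma}

\begin{proof}
The weights of $B$ form a subgroup of $\Gamma$, and each weight space is one-dimensional. Choose a functional $t$ on $B$ with $t(1)=1$ that vanishes on no weight vector. The comodule map $\iota:B\to H$, $\iota(b)=b_{[-1]}t(b_{[0]})$, kills no weight vector, so it is injective. Its image $H'$ is a left coideal, hence a subcoalgebra by cocommutativity.

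Put $\gamma=\iota^{-1}$ and $\sigma(f,h)=t(\gamma(f)\gamma(h))$. Then
\[
\iota(\gamma(f)\gamma(h))=\sigma(f_{(1)},h_{(1)})f_{(2)}h_{(2)}.
\]
A product of weight vectors is a weight vector, so $\sigma$ is invertible by Takeuchi's lemma. Therefore
\[
fh=\sigma^{-1}(f_{(1)},h_{(1)})\,\iota\big(\gamma(f_{(2)})\gamma(h_{(2)})\big)\in H'.
\]
Thus $H'$ is a subbialgebra whose group-like elements form a group. By Takeuchi's lemma it has an antipode, and $B\cong k_\sigma H'$.
\end{proof}

\begin{example}\label{ex.lie}
Let $\operatorname{char}k=0$ and $H=U(\fg)$. The Hopf subalgebras are the $U(\fh)$ with $\fh\subset\fg$. For a Lie algebra $2$-cocycle $\phi$ on $\fh$, let $U_\phi(\fh)$ be Sridharan's algebra \cite{Sr}, generated by $\fh$ with relations $uv-vu=[u,v]+\phi(u,v)$. Give it the coaction $u\mapsto u\ot1+1\ot u$. Ordered monomials identify it with $U(\fh)$ as a comodule, so it has the form $k_\sigma U(\fh)$.

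Conversely, in $k_\sigma U(\fh)$ the element $[\gamma(u),\gamma(v)]-\gamma([u,v])$ is coinvariant. It is thus a scalar $\phi(u,v)$, and $\phi$ is a cocycle by the Jacobi identity. The resulting homomorphism $U_\phi(\fh)\to k_\sigma U(\fh)$ is injective. It is surjective by induction on degree, since $\gamma(u)\gamma(h)=\gamma(uh)+\sigma(u,h_{(1)})\gamma(h_{(2)})$.

An isomorphism of comodule algebras $U_\phi(\fh)\to U_{\phi'}(\fh')$ forces $\fh=\fh'$ and has the form $u\mapsto u+\chi(u)$ with $\chi\in\fh^*$. So it exists exactly when $\fh=\fh'$ and $[\phi]=[\phi']$.
\end{example}

\subsection{Pseudoalgebras of dual pairs}
In the language of comodules, the differential pseudoalgebra of \cite{Re2} attached to a comodule algebra $A$ is $\dif A=H\ot A$ with
\[
(f\ot a)*(h\ot b)=(fb_{[-1]}\ot h)\ot_H(1\ot ab_{[0]}).
\]
For instance, $\cend_n\cong\dif\Mat_n(H)$. (The algebra $H^{op}$ used in \cite{Re2} is identified with $H$ by the antipode.)

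Now let $(M,N)$ be a dual pair over a comodule division algebra $B$. Let $P=H\ot M$ with the action \eqref{eq.P}, and put
\[
\dif_B(M,N)=P\ot_BN,\qquad [m,\nu]=(1\ot m)\ot_B\nu.
\]
The Hopf algebra $H$ acts on the first factor. An element $a=p\ot_B\nu$ defines a $B$-linear map
\begin{equation}\label{eq.act}
M\to P,\qquad v\mapsto a\cdot v=p\la\nu,v\ra.
\end{equation}
Hence $p'\mapsto a\bullet p'$ is a $B$-linear map from $P$ to $H\ot H\ot M=H^{\ot2}\ot_HP$. We may therefore define $a*(p'\ot_B\nu')=(a\bullet p')\ot_B\nu'$. Explicitly,
\begin{equation}\label{eq.prod}
f[m,\nu]*h[m',\nu']=(fb_{[-1]}\ot h)\ot_H[mb_{[0]},\nu'],\qquad b=\la\nu,m'\ra.
\end{equation}
This product is associative. Indeed, with $c=\la\nu',m''\ra$, both bracketings of $[m,\nu]*[m',\nu']*[m'',\nu'']$ equal
\[
(b_{[-1]}c_{[-2]}\ot c_{[-1]}\ot1)\ot_H[mb_{[0]}c_{[0]},\nu''].
\]

\begin{lemma}\label{simple}
The pseudoalgebra $R=\dif_B(M,N)$ is simple, and $a\cdot M=0$ only for $a=0$. For $\nu\ne0$, the map $m\mapsto[m,\nu]$ identifies $M$ with a minimal left preideal. This preideal equals $\cL([m,\nu])$ for every $m\neq0$.
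\end{lemma}

\begin{proof}
Write $a=\sum p_i\ot_B\nu_i$ in a $B$-basis $\{p_i\}$ of $P$. If $a\cdot M=0$, then $\la\nu_i,M\ra=0$ for all $i$, so $a=0$. If $m\ne0$, then $1\ot m$ has zero annihilator, so $[m,\nu]\neq0$ by \eqref{eq.act}.

Write $a_xv=(x\ot\id)(a\cdot v)$ for $v\in M$. Then
\[
a_x[v,\nu]=[a_xv,\nu],\qquad [m,\mu]_xv=m\,(x\hit\la\mu,v\ra).
\]
Given $v\ne0$, we can choose $\mu$ and $x$ so that $x\hit\la\mu,v\ra$ is a weight vector, hence invertible. Thus every element of $M$ has the form $a_xv$. This proves the claims about $[M,\nu]$.

Let $a\ne0$ lie in an ideal $I$, and choose $x,v$ with $a_xv\ne0$. For every $\nu$, the ideal $I$ contains $[a_xv,\nu]$ and hence $[M,\nu]$. So $I=R$.
\end{proof}

\begin{lemma}\label{unit}
$\dif_B(M,N)$ is unital if and only if, for some $n$, the pair $(M,N)$ is isomorphic to the pair of columns and rows of length $n$ over $B$. In this case $\dif_B(M,N)\cong\dif\Mat_n(B)$.
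\end{lemma}

\begin{proof}
For columns and rows, let $\nu_1,\dots,\nu_n$ be the standard rows. By \eqref{eq.prod}, $h[m,\nu_j]\mapsto h\ot m\nu_j$ is an isomorphism onto $\dif\Mat_n(B)$, which has the pseudoidentity $1\ot1$.

Conversely, let $e=\sum p_i\ot_B\nu_i$ be a pseudoidentity, and view $M$ as a left preideal. The map $v\mapsto e\cdot v$ is coassociative by \eqref{eq.ass}, counital because $e_\eps v=v$, and $B$-linear. It thus makes $M$ a Hopf module, so $M$ is free.

With $m_i=(\eps\ot\id)p_i$ we have $v=\sum m_i\la\nu_i,v\ra$ for all $v$. Hence $M$ has a finite basis. Moreover, every $\lambda\in\Hom_B(M,B)$ is the pairing with $\sum\lambda(m_i)\nu_i$, so $N=\Hom_B(M,B)$.
\end{proof}

\subsection{Twisted pseudolinear algebras}
For $B=k_\sigma H'$ the construction can also be carried out over $H'$. We denote the resulting $H'$-pseudoalgebra by $\cend^\sigma(M,N)$, and by $\cend_n^\sigma$ in the case of columns and rows. Since $H\ot M=H\ot_{H'}(H'\ot M)$,
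\begin{equation}\label{eq.cur}
\dif_B(M,N)=\cur_{H'}^H\cend^\sigma(M,N).
\end{equation}

Let $\bar\gamma$ be the convolution inverse of $\gamma$. The map $M\ot B\to H'\ot M$, $m\ot b\mapsto(1\ot m)b$, is bijective, with inverse $h\ot m\mapsto m\bar\gamma(h_{(1)})\ot\gamma(h_{(2)})$. Therefore $m\ot\nu\mapsto[m,\nu]$ identifies $M\ot N$ with $\cend^\sigma(M,N)$, and
\begin{equation}\label{eq.Haction}
h[m,\nu]=[m\bar\gamma(h_{(1)}),\gamma(h_{(2)})\nu],\qquad h\in H'.
\end{equation}

\begin{lemma}\label{fin}
Let $B=k_\sigma H'$, and let $C\subset H$, $M_0\subset M$, $N_0\subset N$ be finite-dimensional subspaces. Then $C[M,N_0]\cap C[M_0,N]$ is finite-dimensional.
\end{lemma}

\begin{proof}
By Lemma~\ref{free}, $H$ has a basis $\{t_i\}$ as a right $H'$-module. Thus $\dif_B(M,N)=\bigoplus_it_i\ot M\ot N$. Choose a finite set $F$ and a finite-dimensional subcoalgebra $C'\subset H'$ with $C\subset\sum_{i\in F}t_iC'$. By \eqref{eq.Haction}, the intersection lies in $\bigoplus_{i\in F}t_i\ot M_0\bar\gamma(C')\ot\gamma(C')N_0$.
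\end{proof}

\begin{example}\label{ex.pairs}
Let $H=B=k[\partial]$, and pair rows with columns by $\la\nu,m\ra=\nu Qm$, where $Q\in\Mat_n(B)$ and $\det Q\ne0$. This gives the conformal algebra $\cend_{n,Q}$ of \cite{BKL,Ko1}. In general $M$ and $N$ need not be free or finitely generated. For example, any nonzero right ideal and any nonzero left ideal of the domain $U_\phi(\fh)$ form a dual pair under multiplication.
\end{example}

\section{Pseudoalgebras with Minimal Preideals}\label{sec.min}

\subsection{Constructing the coefficient algebra}\label{ss.B}
Let $M$ be a minimal left preideal of a pseudoalgebra $R$. Put $P=H\ot M$ and identify $H^{\ot2}\ot_HP$ with $H\ot H\ot M$. Then $a*p=a\bullet p$ makes $P$ a pseudomodule. Indeed, \eqref{eq.ass} holds on $1\ot M\cong M$, and associativity extends by $H$-linearity. If $a\cdot m=\sum f\ot w$, then \eqref{eq.forms} gives
\begin{equation}\label{eq.onP}
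a_x(h\ot m)=\sum x(fS(h_{(1)}))\,h_{(2)}\ot w.
\end{equation}
We record three properties of $P$.
\begin{itemize}
\item[(P1)] Restriction to $1\ot M$ identifies pseudomodule homomorphisms $P\to V$ with intertwiners $M\to V$.
\item[(P2)] For $v\in M$, the map $r\mapsto r\cdot v$ is a pseudomodule homomorphism $R\to P$.
\item[(P3)] For any minimal left preideal $M'$, the intertwiners $M'\to P$ form a subcomodule of $H\ot\Hom_k(M',M)$.
\end{itemize}
The first is immediate, and the second restates \eqref{eq.ass}. For the third, \eqref{eq.onP} shows that $C\ot M$ is stable for every subcoalgebra $C$. Its preimage under a given intertwiner is nonzero for some finite-dimensional $C$, and is then all of $M'$. So the intertwiner lies in $C\ot\Hom_k(M',M)$. Also by \eqref{eq.onP}, the operators $a_x$ commute with the action of $X$ on $P$, so the space of intertwiners is $X$-stable.

Let $B$ be the algebra of endomorphisms of the pseudomodule $P$, and let $E=\End_kM$. Both act on the right. By (P1) and (P3), $B$ is a subalgebra and a subcomodule of $H\ot E$. Its coinvariants are the intertwiners $M\to M$.

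\begin{lemma}\label{schur}
$B$ is a comodule division algebra. If $M$ is made a right $B$-module through $\eps\ot\id:B\to E$, then $B$ acts on $P$ by \eqref{eq.P}, and each map $v\mapsto r\cdot v$ with $r\in R$ is $B$-linear.
\end{lemma}

\begin{proof}
A weight vector $g\ot u\in B$ is a nonzero intertwiner $M\to g\ot M$. By \eqref{eq.onP}, the space $g\ot M$, like $M$, has no proper nonzero stable subspaces. So $u$ is bijective, and $g\ot u$ is an automorphism of $P$.

Formula \eqref{eq.P} follows from the counit axiom. For $b\in B$ we have
\[
r\bullet\big((1\ot v)b\big)=\big(r\bullet(1\ot v)\big)(\De\ot\id)(b).
\]
Applying $\eps$ to the middle slot gives $r\cdot(vb)=(r\cdot v)b$.
\end{proof}

\subsection{The structure theorem}
Let $N$ be the space of pseudomodule homomorphisms $P\to R$. It is a left $B$-module under $(b\nu)(p)=\nu(pb)$. For $\nu\in N$ and $v\in M$, the map $p\mapsto\nu(p)\cdot v$ is an endomorphism of $P$ by (P2). We denote it by $\la\nu,v\ra\in B$, so that
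\begin{equation}\label{eq.pair}
\nu(p)\cdot v=p\la\nu,v\ra.
\end{equation}
By Lemma~\ref{schur}, this pairing is a $B$-bimodule map.

\begin{theorem}\label{struct}
Let $R$ be semisimple and let $M$ be a minimal left preideal. Then $(M,N)$ is a dual pair over $B$, and $p\ot_B\nu\mapsto\nu(p)$ is an isomorphism from $\dif_B(M,N)$ onto the ideal generated by $M$. Under this identification, for $r\in R$,
\begin{equation}\label{eq.lr}
r_x[m,\nu]=[r_xm,\nu],\qquad [m,\nu]*r=\sum_i(1\ot h_i)\ot_H[m,\nu_i].
\end{equation}
Here the sum is finite, and $h_i\in H$ and $\nu_i\in N$ do not depend on $m$.
\end{theorem}

\begin{proof}
Put $I=\sum_{\nu\in N}\nu(P)$ and write $\nu(m)=\nu(1\ot m)$. Then $I$ is a left ideal, and it contains $M$ by (P1). The first formula in \eqref{eq.lr} just says that $\nu$ is an intertwiner.

Fix a basis $\{h_i\}$ of $H$ and write $\nu(m)*r=\sum(1\ot h_i)\ot_H\nu_i(m)$. By \eqref{eq.comm} each $\nu_i$ is an intertwiner, so it belongs to $N$ and is either zero or injective on $M$. Evaluating at one element $m\ne0$ shows that almost all $\nu_i$ vanish. This proves the second formula and shows that $I$ is an ideal.

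Let $J=\{r\mid r\cdot M=0\}$. This is the left annihilator of the left ideal $HM$, hence an ideal. Since $J*P=0$, we have $JI=0$ and therefore $J\cap I=0$. If $\la\nu,M\ra=0$, then $\nu(P)\subset J\cap I$, so $\nu=0$. Next, the space
\[
\{v\in M\mid\la N,v\ra=0\}=\{v\in M\mid I\cdot v=0\}
\]
is a left preideal by \eqref{eq.ass}. It differs from $M$ because $I\not\subset J$, so it is zero. Thus $(M,N)$ is a dual pair.

Each $\nu'\in N$ is a homomorphism, so $\nu(p)*\nu'(p')$ is the image of $\nu(p)\bullet p'$ under $\nu'$. Comparing \eqref{eq.pair} with \eqref{eq.act}, we see that $\dif_B(M,N)\to I$ is a homomorphism of pseudoalgebras. It is surjective by the definition of $I$, and injective by Lemma~\ref{simple}.
\end{proof}

\subsection{Isomorphisms}
For $g\in\Gamma$, let $B^g$ be the algebra $B$ with the coaction $b\mapsto gb_{[-1]}g^{-1}\ot b_{[0]}$. An isomorphism of triples $(B,M,N)$ means an isomorphism of comodule algebras together with compatible isomorphisms of the modules that preserve the pairing.

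\begin{theorem}\label{iso}
Let $R=\dif_B(M,N)$ and $0\neq\nu_0\in N$. The triple attached by Theorem~\ref{struct} to $[M,\nu_0]$ is isomorphic to $(B,M,N)$. Moreover, $R\cong\dif_{B'}(M',N')$ if and only if $(B',M',N')\cong(B^g,M,N)$ for some $g\in\Gamma$.
\end{theorem}

\begin{proof}
Identify $M$ with $[M,\nu_0]$, and let $(\widetilde B,M,\widetilde N)$ be the attached triple. The action \eqref{eq.P} embeds $B$ in $\widetilde B$ as a comodule algebra. For $\beta\in\widetilde B$, Lemma~\ref{schur} and \eqref{eq.act} give
\[
\la\nu,v\ra\beta=\la\nu,v\beta\ra\in B\qquad(\nu\in N,\ v\in M).
\]
So $\{c\in\widetilde B\mid c\widetilde B\subset B\}$ is nonzero. By \eqref{eq.hopf} it is a subcomodule, and hence it contains an invertible element. Thus $\widetilde B=B$.

The maps $p\mapsto p\ot_B\nu$ embed $N$ in $\widetilde N$ compatibly with the pairings. The composite $P\ot_BN\to P\ot_B\widetilde N\to R$ is the identity, and the second arrow is bijective. So $P\ot_B(\widetilde N/N)=0$. Since $P$ is free and nonzero, $\widetilde N=N$.

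Now let $L$ be any minimal left preideal of $R$. By Lemma~\ref{simple} and (P2), some map $l\mapsto l\cdot v$ is a nonzero intertwiner $L\to P$. By (P3) there is a weight vector among these intertwiners, and it identifies $L$ with $g\ot M$ for some $g\in\Gamma$. Then
\[
H\ot L\to P,\qquad h\ot(g\ot m)\mapsto hg\ot m,
\]
is an isomorphism of pseudomodules. It carries $r\cdot(g\ot v)$ to $r\cdot v$. Transported along it, $b\in B$ sends $1\ot(g\ot m)$ to $gb_{[-1]}g^{-1}\ot(g\ot mb_{[0]})$. So the triple attached to $L$ is $(B^g,M,N)$. Together with the first claim, this proves necessity.

Conversely, by \eqref{eq.P} and \eqref{eq.prod}, the map $h[m,\nu]\mapsto hg[m,\nu]$ is a well-defined isomorphism $\dif_{B^g}(M,N)\to\dif_B(M,N)$.
\end{proof}

\section{Small Pseudoalgebras}\label{sec.small}

Call a minimal left preideal \emph{split} if its only intertwiners into itself are scalars, that is, if $B^\co=k$. For semisimple $R$, let $\Sigma(R)$ be the sum of the ideals generated by the split minimal preideals. By Theorem~\ref{struct}, Lemma~\ref{twist} and \eqref{eq.cur}, it is a direct sum of simple ideals of the form $\cur_{H'}^H\cend^\sigma(M,N)$. We compare $\Sigma(R)$ with the set of small elements.

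\subsection{General results}
\begin{lemma}\label{easy}
If $R$ is semisimple, every element of $\Sigma(R)$ is small in $R$.
\end{lemma}

\begin{proof}
If $a=\sum a_j$ with the $a_j$ in distinct summands, then $Q(a)\subset\bigoplus Q(a_j)$. So we may assume that $a$ lies in one summand. Then $a\in C[M_0,N_0]$ for a finite-dimensional subcoalgebra $C$ and finite-dimensional subspaces $M_0$, $N_0$. By \eqref{eq.lr} and \eqref{eq.forms}, $\cL(a)\subset C[M,N_0]$ and $\cR(a)\subset C[M_0,N]$. Now apply Lemma~\ref{fin}.
\end{proof}

\subsection{The connected case}
In this subsection $H$ is connected and $R$ is semisimple. The main point is that $Q(a)$ meets every nonzero left preideal inside $\cL(a)$.

\begin{lemma}\label{meet}
Let $L\subset\cL(a)$ be a nonzero left preideal, and let $V$ be the subcomodule of $H\ot L$ generated by $a\cdot L$. Then $V^\co=1\ot L_0$, where $0\neq L_0\subset L\cap Q(a)$.
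\end{lemma}

\begin{proof}
The left ideal $HL$ lies in $R(Ha)$. If $a\cdot L=0$, then $(HL)^2\subset R(Ha)(HL)=0$, contrary to semisimplicity. So $V\ne0$. As $H$ is connected, $L_0\ne0$.

For $\xi\in H\ot R$, cocommutativity gives $\tau(x\hit\xi)=(x\circ S)\hit\tau(\xi)$. Since $\tau(a\cdot L)\subset H\ot\cR(a)$, it follows that $\tau(V)\subset H\ot\cR(a)$. But $\tau$ fixes $1\ot L_0$ pointwise, so $L_0\subset\cR(a)$.
\end{proof}

\begin{lemma}\label{exist}
Let $a$ be small. Every nonzero left preideal $L\subset\cL(a)$ contains a minimal one, and every minimal left preideal $M\subset\cL(a)$ is split.
\end{lemma}

\begin{proof}
Choose a nonzero left preideal $L'\subset L$ with $W=L'\cap Q(a)$ as small as possible. Then every nonzero left preideal in $L'$ contains $W$, and $W\ne0$ by Lemma~\ref{meet}. The intersection of all these preideals is therefore minimal.

Apply Lemma~\ref{meet} to $M$. By Lemma~\ref{schur} and \eqref{eq.hopf}, $V$ is a Hopf submodule of $P=H\ot M$. So $V^\co$ is a nonzero module over the division algebra $B^\co$, and it is finite-dimensional over $k$. Since $k$ is algebraically closed, $B^\co=k$.
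\end{proof}

\begin{lemma}\label{rank}
Let $a$ be small, let $M\subset\cL(a)$ be a minimal left preideal, and let $I$ be the ideal it generates. Then $(a-c)*I=0$ for some $c\in I$.
\end{lemma}

\begin{proof}
Identify $I$ with $\dif_B(M,N)$. For $\nu\in N$, consider the map of Hopf modules
\[
j_\nu:P\to H\ot B,\qquad h\ot v\mapsto h\ot\la\nu,v\ra.
\]
Take $h_i,\nu_i$ as in \eqref{eq.lr} with $r=a$. We claim that
\begin{equation}\label{eq.j}
j_\nu(a\cdot v)=\sum_i(h_i\ot1)\la\nu_i,v\ra\qquad(v\in M),
\end{equation}
where $B$ acts on $H\ot B$ by \eqref{eq.P}. Indeed, fix $m\ne0$. By (P2) and \eqref{eq.lr},
\[
[m,\nu]\bullet(a\cdot v)=\sum_i(1\ot h_i\ot1)(\De\ot\id)([m,\nu_i]\cdot v).
\]
The two sides are the images of the two sides of \eqref{eq.j} under $h\ot b\mapsto b_{[-1]}\ot h\ot mb_{[0]}$. This map is injective, because $1\ot m$ has zero annihilator. The claim follows.

Let $V\subset P$ be the Hopf submodule from the preceding proof. Then $V^\co=1\ot M_0$ with $\dim M_0<\infty$. Choose $\mu_1,\dots,\mu_t\in N$ whose pairings have no common kernel on $M_0$. The map
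\[
j=(j_{\mu_1},\dots,j_{\mu_t}):V\to(H\ot B)^t
\]
is injective on $V^\co$, hence injective. By Lemma~\ref{free} it has a $B$-linear left inverse $\pi$.

By \eqref{eq.j}, there are finitely many $q_l\in(H\ot B)^t$ and $\lambda_l\in N$ with $j(a\cdot v)=\sum q_l\la\lambda_l,v\ra$ for all $v$. Applying $\pi$ gives $a\cdot v=c\cdot v$, where $c=\sum\pi(q_l)\ot_B\lambda_l\in I$. Thus $(a-c)\cdot M=0$, and $(a-c)*I=0$ by \eqref{eq.lr}.
\end{proof}

\begin{theorem}\label{socle}
If $H$ is connected and $R$ is semisimple, every small element of $R$ lies in $\Sigma(R)$.
\end{theorem}

\begin{proof}
Let $a$ be small, and consider the ideals generated by the minimal left preideals contained in $\cL(a)$. They lie in $\Sigma(R)$ by Lemma~\ref{exist}. Their sum is direct and each of them meets $Q(a)$, so there are only finitely many, say $I_1,\dots,I_t$.

Choose $c_l\in I_l$ by Lemma~\ref{rank}. Then $a'=a-\sum c_l$ lies in $J=(I_1+\dots+I_t)^\perp$. The left preideal $\cL(a)\cap J$ contains no minimal one, so it is zero by Lemma~\ref{exist}. For $r\in J$ we get $r_xa'=r_xa\in\cL(a)\cap J=0$. Hence $a'\in J\cap J^\perp=0$.
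\end{proof}

\subsection{Proofs of the main theorems}
We return to an arbitrary cocommutative $H$.

\begin{corollary}\label{general}
If $R$ and $R_1$ are semisimple, then $\Sigma(R)$ is the set of small elements of $R$.
\end{corollary}

\begin{proof}
By Lemma~\ref{conn}(i), $R$ and $R_1$ have the same small elements, and $\Sigma(R_1)\subset\Sigma(R)$. Apply Theorem~\ref{socle} to $R_1$ and Lemma~\ref{easy} to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.simple}]
Let $R$ be simple with a small element $a\neq0$, and suppose that $a\in\cL(a)$ or that $\Gamma$ is finite. By Lemma~\ref{conn}(ii) and Corollary~\ref{general}, $\Sigma(R)\ne0$. So $R$ equals one of the summands of $\Sigma(R)$, which is (ii).

Conversely, let $R$ be as in (ii). By Lemma~\ref{simple}, $R$ is simple and $[m,\nu]\in\cL([m,\nu])$. By Theorem~\ref{iso} the preideal $[M,\nu]$ is split for $\nu\neq0$. Hence $R=\Sigma(R)$, and all its elements are small by Lemma~\ref{easy}. The uniqueness statement is Theorem~\ref{iso}.
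\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.unital}]
Under (i), the element $e\in\cL(e)$ is small by Lemma~\ref{idem}. Theorem~\ref{th.simple} and Lemma~\ref{unit} then give (iii). Under (iii), every idempotent is small by Theorem~\ref{th.simple}, so Lemma~\ref{idem} gives (ii). Clearly (ii) implies (i).

For the last claim, $\Gamma$ is trivial. By Theorem~\ref{iso} and Example~\ref{ex.lie}, the isomorphism class of $R$ amounts to $\fh$, $[\phi]$ and the free module $U_\phi(\fh)^n$. The algebra $U_\phi(\fh)$ is noetherian, so this module determines $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.semi}]
The first claim follows from Lemma~\ref{conn}(ii) and Corollary~\ref{general}. If a pseudoidentity $e$ is small, then $R=\Sigma(R)$. The component of $e$ in each summand is a pseudoidentity of that summand. So there are finitely many summands, and Lemma~\ref{unit} applies to each.
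\end{proof}

The same argument gives a Wedderburn--Artin theorem, in which the maximal current subalgebra may be infinite.

\begin{corollary}
A simple pseudoalgebra $R$ has a pseudoidentity $e$ with $Q(e)$ left Artinian if and only if $R\cong\dif\Mat_n(B)$ for a comodule division algebra $B$.
\end{corollary}

\begin{proof}
In $\dif\Mat_n(B)$ we have $Q(1\ot1)=\Mat_n(B^\co)$, which is Artinian. Conversely, let $e$ be as stated. Then $R_1$ is semisimple by Lemma~\ref{conn}. By Lemma~\ref{meet}, every nonzero left preideal $L\subset\cL(e)$ meets $Q(e)$ in a nonzero left ideal. Choosing this left ideal as small as possible yields a minimal left preideal, as in Lemma~\ref{exist}. Now apply Theorem~\ref{struct} and Lemma~\ref{unit}.
\end{proof}

\subsection{Infinitely many group-like elements}
Two examples show that the restrictions in Theorems~\ref{th.simple} and~\ref{th.semi} are needed.

\begin{example}\label{ex.inf}
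Let $H$ be any cocommutative Hopf algebra with $\Gamma$ infinite. Let $A$ be the free unital algebra on letters $y_g$, $g\in\Gamma$, modulo all nonempty words $y_{g_1}\cdots y_{g_l}$ with $g_1\cdots g_l=1$. Give $y_g$ the weight $g$. Then $A^\co=k$, so the pseudoidentity $e=1\ot1$ of $R=\dif A$ has $Q(e)=k$.

For nonzero $a,b\in A$ we have $ay_gb\ne0$ for all but finitely many $g$. Indeed, it suffices that $y_g$ does not occur in $a$ or $b$ and that it creates no subword of weight $1$. Right multiplication by $e$ shows that every nonzero ideal of $R$ contains a nonzero element $1\ot a$. Hence any two nonzero ideals have nonzero product. So $R$ is semisimple and is not a direct sum of two nonzero ideals.

However, $R$ is not simple, since the nonempty words generate a proper ideal. Both claims of Theorem~\ref{th.semi} therefore fail for $R$.
\end{example}

\begin{example}\label{ex.and}
Let $\Gamma$ be the group of maps $t\mapsto\alpha t+\beta$ with $\alpha,\beta\in\mathbb Q$ and $\alpha>0$, and let $H=k\Gamma$. The maps with $\beta>0$ form a semigroup $T$, a version of Andersen's simple semigroup without idempotents (see \cite[\S2.1]{CP}). It satisfies $TsT=T$ for all $s\in T$: to solve $usw=s'$, choose the slope of $u$ and the constant term of $w$ small enough, and solve for the other two coefficients.

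Let $R=H\ot kT$, a subalgebra of $\dif H=\cend_1$. All its elements are small, because this is so in $\cend_1$. Its product is
\[
(g\ot s)\cdot(g'\ot s')=gs'g'^{-1}\ot(g'\ot ss').
\]
Suppose that $g\ot s$ occurs in an element of an ideal. Multiplying by $1\ot w$ on the right and then by $1\ot u$ on the left, and taking coefficients each time, puts $1\ot usw$ in the ideal. So $R$ is simple.

Assign to $g\ot s$ the number $s^{-1}(0)$. Since $(us)^{-1}(0)<s^{-1}(0)$ for $u\in T$, the largest such number occurring in an element $a\neq0$ does not occur in any element of $\cL(a)$. Thus $a\notin\cL(a)$ for all $a\ne0$, and $R$ is not on the list of Theorem~\ref{th.simple}.
\end{example}

\begin{thebibliography}{BDK}

\bibitem[BBK]{BBK} Yu.~Bahturin, M.~Bre\v sar, M.~Kochetov, Group gradings on finitary simple Lie algebras, \texttt{arXiv:1106.2638}.

\bibitem[BDK]{BDK} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, Theory of finite pseudoalgebras, \textit{Adv. Math.} \textbf{162} (2001), pp. 1--140.

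\bibitem[BE]{BE} M.~Bre\v sar, D.~Eremita, The lower socle and finite rank elementary operators, \textit{Comm. Algebra} \textbf{31} (2003), pp. 1485--1497.

\bibitem[BKL]{BKL} C.~Boyallian, V.~G.~Kac, J.~I.~Liberati, On the classification of subalgebras of $\cend_N$ and $\mathrm{gc}_N$, \textit{J. Algebra} \textbf{260} (2003), pp. 32--63.

\bibitem[CP]{CP} A.~H.~Clifford, G.~B.~Preston, \textit{The algebraic theory of semigroups}, vol.~I, AMS, Providence, RI, 1961.

\bibitem[Ge]{Ge} S.~Gelaki, Module categories over affine group schemes, \texttt{arXiv:1209.1155}.

\bibitem[Ja]{Ja} N.~Jacobson, \textit{Structure of rings}, AMS, Providence, RI, 1956.

\bibitem[Ko1]{Ko1} P.~Kolesnikov, Associative conformal algebras with finite faithful representation, \textit{Adv. Math.} \textbf{202} (2006), pp. 602--637; \texttt{math/0402330}.

\bibitem[Ko2]{Ko2} P.~Kolesnikov, Simple associative conformal algebras of linear growth, \textit{J. Algebra} \textbf{295} (2006), pp. 247--268; \texttt{math/0409378}.

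\bibitem[Mo]{Mo} S.~Montgomery, \textit{Hopf algebras and their actions on rings}, AMS, Providence, RI, 1993.

\bibitem[Na]{Na} D.~Nakamura, Freeness and divisibility for right $H$-simple left $H$-comodule algebras over a pointed Hopf algebra $H$, \texttt{arXiv:2607.24039}.

\bibitem[O]{O} V.~Ostrik, Module categories, weak Hopf algebras and modular invariants, \textit{Transform. Groups} \textbf{8} (2003), pp. 177--206.

\bibitem[Re1]{Re1} A.~Retakh, Associative conformal algebras of linear growth, \textit{J. Algebra} \textbf{237} (2001), pp. 769--788.

\bibitem[Re2]{Re2} A.~Retakh, Unital associative pseudoalgebras and their representations, \textit{J. Algebra} \textbf{277} (2004), pp. 769--805. Numbering follows \texttt{math/0109110}.

\bibitem[Sr]{Sr} R.~Sridharan, Filtered algebras and representations of Lie algebras, \textit{Trans. AMS} \textbf{100} (1961), pp. 530--550.

\bibitem[Sw]{Sw} M.~Sweedler, \textit{Hopf algebras}, W.~A.~Benjamin, New York, 1969.

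\end{thebibliography}
\end{document}
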